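\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefi}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Moduli}{\overline{\mathcal{M}}}

\title[A short proof of the recursions for $\kappa$ classes]{Marked Points as Vector Fields:\\ a Short Proof of the Recursions for $\kappa$ Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14N10, 14N35}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Blankers and Cavalieri deduced from the Witten--Kontsevich theorem that explicit differential operators $\hat L_n$ annihilate and determine the exponential of the $\kappa$-potential of the spaces $\Moduli_g$. We give a short proof of their theorem. By the projection formula, adding a marked point acts on $\kappa$ integrals as a vector field. These vector fields supply both the comparison with $\psi$ integrals and a single closed formula for all the $\hat L_n$. No sums over partitions and no inverse Jacobian are needed. We also correct a sign in the printed expression for $\hat L_1$.
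\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Main result}
This note gives a new proof of the main theorem of Blankers and Cavalieri \cite{BC}. We begin with the statement and compare proofs afterwards.

Let $p_0,p_1,\ldots$ be formal variables and $\bp=(p_1,p_2,\ldots)$. Write $\partial_k=\partial/\partial p_k$, with $\partial_k=0$ for $k<0$. The Schur polynomials $S_m$ and the Bell polynomials $B_d$ are given by
\[
\sum_{m\ge0}S_m(\bp)z^m=\exp\sum_{k\ge1}p_kz^k,\qquad
\sum_{d\ge0}B_d(x_1,\ldots,x_d)\frac{y^d}{d!}=\exp\sum_{j\ge1}x_j\frac{y^j}{j!}.
\]
Set $q_j=-\sum_{k\ge1}k^jp_kz^k$ and
\[
P_n(x)=\prod_{i=0}^n\Big(x+i+\frac32\Big)=\sum_{d=0}^{n+1}\alpha_{n,d}x^d,\qquad
c_{a,b}=\frac{(2a+1)!!\,(2b+1)!!}{2^{a+b+2}}.
\]
Sums over $a+b=n-1$ run over ordered pairs of non-negative integers, and $[f]_{M}$ is the coefficient of the monomial $M$ in $f$.

\begin{maindefi}\label{def:L}
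The operators $\hat L_n$ are
\begin{align*}
\hat L_0={}&-\frac32\partial_0+\sum_{m\ge0}mp_m\partial_m+\frac1{16},\\
\hat L_1={}&-\frac{15}4\partial_1+\sum_{m\ge0}m(m+4)p_m\partial_{m+1}-\sum_{l,m\ge0}lm\,p_lp_m\partial_{l+m+1}\\
&+\frac{e^{2p_0}}8\Big(\sum_{m\ge0}\big(S_{m+2}(2\bp)-S_{m+2}(\bp)\big)\partial_m\\
&\hspace{3cm}+\sum_{l,m\ge0}S_{l+1}(\bp)S_{m+1}(\bp)\partial_l\partial_m\Big),
\end{align*}
and, for $n\ge2$,
\begin{align*}
\hat L_n={}&-\sum_{d=0}^{n+1}\alpha_{n,d}\sum_{m\ge0}\big[B_d(q_1,\ldots,q_d)\big]_{z^m}\partial_{m+n}\\
&+\frac{e^{2p_0}}2\sum_{a+b=n-1}c_{a,b}\Big(\sum_{m\ge0}S_m(2\bp)\partial_{m+n-3}\\
&\hspace{3cm}+\sum_{l,m\ge0}S_m(\bp)S_l(\bp)\partial_{m+a-1}\partial_{l+b-1}\Big).
\end{align*}
\end{maindefi}

The {\bf $\kappa$-potential} is the series
\[
\calK=\frac{p_0}{24}+\sum_{g\ge2}\int_{\Moduli_g}e^{p\cdot\kappa},\qquad\text{where } p\cdot\kappa=\sum_{k\ge0}p_k\kappa_k .
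\]

\begin{maintheorem}[Blankers--Cavalieri]\label{mainthm}
The equation $\hat L_n(e^{\calK})=0$ holds for every $n\ge0$. The coefficients of these equations are recursions which compute all of $\calK$ from the value $\partial_0\calK(0)=1/24$. No other formal power series without constant term satisfies the same equations.
\end{maintheorem}

Definition \ref{def:L} differs in two places from the one printed in the arXiv version of \cite{BC}. First, the operators there contain a genus parameter $u$ which is absent from $\calK$. We set $u=1$, and restore it in Remark \ref{rem:u}. Second, the term $S_{m+2}(2\bp)-S_{m+2}(\bp)$ of $\hat L_1$ appears there with the opposite sign. This is a misprint: with the printed sign the equation fails, and the relations listed in \cite[Section 5]{BC} use the sign given here (Remark \ref{rem:sign}).

\subsection*{Context and motivation}
Like the original proof, ours starts from the Witten--Kontsevich theorem \cite{W,Ko,DVV}. An input of this depth cannot be avoided: as observed in \cite{BC}, Theorem \ref{mainthm} and the string equation together imply it. The task is to turn differential equations in the descendant variables $t_i$ into differential equations in the $p_k$ alone.

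In \cite{BC} this takes two separate computations. The first begins with a formula for $\kappa$ integrals as alternating sums over set partitions \cite{KMZ,AG}. It passes through $\omega$ classes and the exponential of a ``fork'' operator, and arrives at the change of variables of Manin and Zograf \cite{MZ}. The second eliminates $\partial/\partial t_0$ by the string equation, with separate formulas for $n=0,1,2$ and $n\ge3$. It then transforms each term using the inverse Jacobian and its derivatives. Chou and Lee \cite{CL} obtain Virasoro constraints for Hassett spaces, including those with infinitesimal weights, and they too start from the sum over partitions. Virasoro constraints for mixed $\psi$ and $\kappa$ integrals appear in \cite{MS,LX,KN,XZ}; those operators differentiate in the $t_i$ and treat the $\kappa$ variables as parameters.

We replace both computations by one fact: adding a marked point that carries $\psi^a$ acts as the vector field
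\[
V_a=e^{p_0}\sum_{m\ge0}S_m(\bp)\,\partial_{m+a-1}
\]
(see Lemma \ref{lem:mark} for the precise range). A lowest degree argument then identifies the derivatives occurring in the Witten--Kontsevich equations with $V_a\calK$ and $V_aV_b\calK$. This includes the derivatives in $t_0$, so there is nothing to eliminate and nothing to invert. The same lowest degree argument proves uniqueness.

Two of our intermediate statements are known, and we prove them in full so that no work is hidden in a citation. Lemma \ref{lem:mark} is a form of the puncture and dilaton equations of Kabanov and Kimura \cite{KK1}, which rest on the push-forward calculus of Arbarello and Cornalba \cite{AC}; see also \cite[Proposition 3.1]{LX}. Proposition \ref{prop:cov} is the theorem of Manin and Zograf \cite[Theorem 4.1]{MZ} with $\kappa_0$ and $\psi$ insertions allowed; compare \cite{KK2} and \cite[Theorem 4.4]{LX}. Our contribution is to derive all of Theorem \ref{mainthm} from the first of these statements, together with the closed formula \eqref{closed} for the operators.

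\subsection*{Organization of the paper}
Section \ref{sec:bp} lists everything that is quoted without proof. Section \ref{sec:gf} introduces the vector fields $V_a$, and Section \ref{sec:cov} uses them to compare the two potentials. Theorem \ref{mainthm} is proved in Section \ref{sec:vir}. Section \ref{sec:rec} checks the recursions in genus two and discusses the conventions.

\section{Background and Preliminaries}\label{sec:bp}

Let $2g-2+n>0$, and let $\pi:\Moduli_{g,n+1}\to\Moduli_{g,n}$ forget the last mark. We write $\psi_i$ for the cotangent line class at the $i$-th mark and $\kappa_k=\pi_*(\psi_{n+1}^{k+1})$, so that $\kappa_{-1}=0$. We use the standard comparison formulas on $\Moduli_{g,n+1}$ \cite{W,AC}:
\begin{equation}\label{pull}
\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k\quad(k\ge0),\qquad
\psi_{n+1}\psi_i=\psi_{n+1}\,\pi^*\psi_i\quad(i\le n).
\end{equation}
On $\Moduli_{1,1}$ one has $\kappa_0=1$ and $\int\kappa_1=\int\psi_1=1/24$.

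For a list $\ba=(a_1,\ldots,a_n)$ of non-negative integers, put $\psi^\ba=\prod\psi_i^{a_i}$. The {\bf Gromov--Witten potential of a point} is
\[
\calF=\sum_{2g-2+n>0}\frac1{n!}\sum_{a_1,\ldots,a_n\ge0}t_{a_1}\cdots t_{a_n}\int_{\Moduli_{g,n}}\psi^\ba .
\]
We denote its derivative $\partial_{t_{a_1}}\cdots\partial_{t_{a_n}}\calF$ by $\calF_\ba$.

\begin{theorem}[Witten--Kontsevich \cite{W,Ko}, in the form of \cite{DVV}]\label{thm:wk}
For $n\ge0$,
\begin{multline}\label{wk}
\sum_{i\ge0}P_n(i-1)(t_i-\delta_{i,1})\calF_{i+n}\\
+\frac12\sum_{a+b=n-1}c_{a,b}\big(\calF_{a,b}+\calF_a\calF_b\big)+\frac{\delta_{n,0}}{16}=0 .
\end{multline}
\end{theorem}

Since $P_n(i-1)=\frac{(2i+2n+1)!!}{2^{n+1}(2i-1)!!}$, this is the usual Virasoro constraint on $e^\calF$, divided by $e^\calF$.

\section{Generating Functions and Vector Fields}\label{sec:gf}

We work in $R=\bQ[[p_0,p_1,\ldots]]$ with $\deg p_k=k+1$. The {\bf order} of a series is the lowest degree occurring in it, and infinite sums converge degree by degree. Put
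\[
E=E(z)=\exp\sum_{k\ge0}p_kz^k=e^{p_0}\sum_{m\ge0}S_m(\bp)z^m .
\]

\begin{definition}
For a Laurent series $f=\sum f_kz^k$ over $R$, let
\[
D[f]=\sum_{k\ge0}f_k\partial_k .
\]
For $a\ge0$, let $V_a=D[z^{a-1}E]$.
\end{definition}

Call $f\in R[[z]]$ {\bf small} if $[f]_{z^m}$ has order at least $m+1$ for all $m$. The series $q_j$ and $E^{\pm1}-1$ are small, and so are sums and products of small series. Because $\partial_k$ has degree $-k-1$,
\begin{equation}\label{small}
\text{$D[z^jf]$ lowers order by at most $j$ when $f$ is small.}
\end{equation}
We only apply $D$ to series $z^j(c+f)$ with $c\in\bQ$ and $f$ small, and the result is then a continuous derivation of $R$. Derivations act on series in $z$ coefficientwise. From $\partial_kE=z^kE$ for $k\ge0$ we get
\begin{equation}\label{VE}
V_aE=z^{a-1}E^2\quad(a\ge1),\qquad V_0E=z^{-1}(E-e^{p_0})E .
\end{equation}

Call a sequence $(W_k)_{k\ge0}$ of linear operators on $R$ {\bf triangular} if there are non-zero constants $\gamma_k$ such that $W_k-\gamma_k\partial_k$ lowers order by at most $k$. By \eqref{small}, the sequence $(V_{k+1})_{k\ge0}$ is triangular, and each $V_a$ lowers order by at most $a$.

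\begin{lemma}\label{lem:van}
Let $(W_k)$ be triangular, and let $N\subset R$ be a set of series without constant term such that $W_kN\subset N$ for all $k$. Then every element of $N$ is zero.
\end{lemma}

\begin{proof}
Otherwise, choose a non-zero $f\in N$ of least order $d$. As $d>0$, some variable $p_k$ occurs in the degree $d$ part of $f$. Then $\gamma_k\partial_kf$ has order exactly $d-k-1$, while the rest of $W_kf$ has order at least $d-k$. So $W_kf$ is a non-zero element of $N$ of order less than $d$, a contradiction.
\end{proof}

We now come to the only geometric step. For a list $\ba$ of length $n\ge1$, define
\[
\calK_\ba=\sum_{g\,:\,2g-2+n>0}\ \int_{\Moduli_{g,n}}\psi^\ba e^{p\cdot\kappa}\ \in R,
\]
and let $\calK_\emptyset=\calK$. For dimension reasons, at most one genus contributes to each monomial.

\begin{lemma}\label{lem:mark}
Suppose that $b\ge1$, or that $b=0$ and $\ba$ is $\emptyset$ or $(0)$. Then
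\[
\calK_{\ba,b}=V_b\,\calK_\ba .
\]
\end{lemma}

\begin{proof}
Let $n$ be the length of $\ba$, and first take $g$ with $2g-2+n>0$. Either $b\ge1$ or $\psi^\ba=1$, so \eqref{pull} gives
\[
\psi^\ba\,\psi_{n+1}^b\,e^{p\cdot\kappa}=\psi_{n+1}^bE(\psi_{n+1})\cdot\pi^*\big(\psi^\ba e^{p\cdot\kappa}\big).
\]
By the projection formula, the push-forward of this class is
\[
\sum_{m\ge0}[E]_{z^m}\,\kappa_{m+b-1}\cdot\psi^\ba e^{p\cdot\kappa}=V_b\big(\psi^\ba e^{p\cdot\kappa}\big).
\]
Integrate and sum over $g$. This accounts for every term of $\calK_{\ba,b}$ except the integral over $\Moduli_{0,3}$ when $n=2$, and the integral over $\Moduli_{1,1}$ when $n=0$. The first vanishes, since $n=2$ forces $b\ge1$. The second equals $\frac1{24}[z^bE]_{z}=V_b(p_0/24)$, which is the remaining term of $V_b\calK$.
\end{proof}

In particular,
\begin{equation}\label{onetwo}
\calK_a=V_a\calK\quad(a\ge0),\qquad \calK_{a,b}=\calK_{b,a}=V_aV_b\calK\quad(a\ge b\ge0).
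\end{equation}

\section{Change of Variables}\label{sec:cov}

Define series $t_i(p)\in R$ by
\begin{equation}\label{cov}
t_0(p)=0,\qquad\sum_{i\ge1}t_i(p)z^{i-1}=1-E^{-1}.
\end{equation}
Each $t_i(p)$ has order at least $i$, so we may substitute $t=t(p)$ in any power series in the $t_i$.

\begin{proposition}\label{prop:cov}
For every list $\ba$, we have $\calF_\ba(t(p))=\calK_\ba$.
\end{proposition}

\begin{proof}
Let $\Delta_\ba=\calF_\ba(t(p))-\calK_\ba$. It has no constant term, because both series reduce to $\sum_g\int_{\Moduli_{g,n}}\psi^\ba$ at $p=0$. For $b\ge1$, equation \eqref{VE} gives $V_b(1-E^{-1})=z^{b-1}$, that is, $V_b\,t_i(p)=\delta_{i,b}$. The chain rule and Lemma \ref{lem:mark} therefore give $V_b\Delta_\ba=\Delta_{\ba,b}$. Now apply Lemma \ref{lem:van} to the set of all $\Delta_\ba$, with $W_k=V_{k+1}$.
\end{proof}

\section{Virasoro Relations for the $\kappa$-Potential}\label{sec:vir}

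\subsection{The operators in closed form}
Write $\theta=z\,\partial/\partial z$.

\begin{lemma}\label{lem:closed}
For all $n\ge0$,
\begin{equation}\label{closed}
\hat L_n=-D\big[z^nE\,P_n(\theta)(E^{-1})\big]
+\frac12\sum_{a+b=n-1}c_{a,b}\,V_{\max(a,b)}V_{\min(a,b)}+\frac{\delta_{n,0}}{16}.
\end{equation}
\end{lemma}

\begin{proof}
Since $e^{y\theta}f(z)=f(e^yz)$, we have
\[
E\cdot e^{y\theta}(E^{-1})=\frac{E(z)}{E(e^yz)}=\exp\sum_{j\ge1}q_j\frac{y^j}{j!}.
\]
Thus $E\,\theta^d(E^{-1})=B_d(q_1,\ldots,q_d)$, and
\begin{equation}\label{bell}
E\,P_n(\theta)(E^{-1})=\sum_{d=0}^{n+1}\alpha_{n,d}B_d(q_1,\ldots,q_d).
\end{equation}
For $n=0$ this is $\frac32+q_1$, and for $n=1$ it is $\frac{15}4+4q_1+q_2+q_1^2$. Hence the first and last terms of \eqref{closed} give the part of $\hat L_n$ without the factor $e^{2p_0}$.

For the middle term, let $a\ge b$ and $a+b=n-1$. The Leibniz rule gives
\[
V_aV_b=e^{2p_0}\sum_{l,m\ge0}S_m(\bp)S_l(\bp)\partial_{m+a-1}\partial_{l+b-1}+D\big[z^{b-1}V_aE\big],
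\]
where the double sum is symmetric in $a$ and $b$. If $n\ge2$, then $a\ge1$, and by \eqref{VE} the last summand is
\[
D\big[z^{n-3}E^2\big]=e^{2p_0}\sum_{m\ge0}S_m(2\bp)\partial_{m+n-3}.
\]
If $n=1$, then $a=b=0$ and $c_{0,0}=\frac14$, and the last summand is
\[
D\big[z^{-2}(E^2-e^{p_0}E)\big]=e^{2p_0}\sum_{m\ge0}\big(S_{m+2}(2\bp)-S_{m+2}(\bp)\big)\partial_m .
\]
In both cases we recover Definition \ref{def:L}.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

\emph{The equations.} Substitute $t=t(p)$ in \eqref{wk} and multiply by $e^\calK$. By Proposition \ref{prop:cov} and \eqref{onetwo}, this turns
\[
\calF_a\ \text{ into }\ V_ae^\calK,\qquad
\calF_{a,b}+\calF_a\calF_b\ \text{ into }\ V_{\max(a,b)}V_{\min(a,b)}e^\calK .
\]
By \eqref{cov}, the term $i=0$ drops out and $\sum_{i\ge1}(t_i(p)-\delta_{i,1})z^{i-1}=-E^{-1}$. As $V_{i+n}=D[z^nE\cdot z^{i-1}]$, it follows that
\[
\sum_{i\ge1}P_n(i-1)\big(t_i(p)-\delta_{i,1}\big)V_{i+n}=-D\big[z^nE\,P_n(\theta)(E^{-1})\big].
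\]
By Lemma \ref{lem:closed}, equation \eqref{wk} has become $\hat L_n(e^\calK)=0$.

\smallskip
\emph{Uniqueness.} The series \eqref{bell} is $P_n(0)\ne0$ plus a small series, and the middle term of \eqref{closed} lowers order by at most $n-1$. So by \eqref{small}, the sequence $(\hat L_n)$ is triangular, with $\gamma_n=-P_n(0)$. If $\calK'\in R$ is another solution without constant term, Lemma \ref{lem:van} applied to $N=\{0,\,e^\calK-e^{\calK'}\}$ gives $\calK'=\calK$.

\smallskip
\emph{The recursions.} Every non-constant monomial can be written as $p_nM$. By triangularity, the equation $[\hat L_n(e^\calK)]_M=0$ expresses $[e^\calK]_{p_nM}$ through coefficients of $e^\calK$ of lower degree. It therefore expresses $[\calK]_{p_nM}$ as a polynomial in coefficients of $\calK$ of lower degree. The only monomial of degree one is $p_0$, so the recursion starts from $\partial_0\calK(0)=1/24$; this value is itself the equation $[\hat L_0(e^\calK)]_1=0$. \qed

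\section{Recursions for $\kappa$ Classes}\label{sec:rec}

As a check, we run the recursion in genus two. Write $\langle\,\cdot\,\rangle$ for integration over $\Moduli_2$, and let $c=1/24$. Reading coefficients off Definition \ref{def:L} gives
\begin{align*}
\big[\hat L_3(e^\calK)\big]_1&=-\tfrac{945}{16}\langle\kappa_3\rangle+\tfrac{39}{32}c+\tfrac9{32}c^2,\\
\big[\hat L_1(e^\calK)\big]_{p_2}&=-\tfrac{15}4\langle\kappa_1\kappa_2\rangle+12\langle\kappa_3\rangle+\tfrac18c,\\
\big[\hat L_1(e^\calK)\big]_{p_1^2}&=-\tfrac{15}8\langle\kappa_1^3\rangle+5\langle\kappa_1\kappa_2\rangle-\langle\kappa_3\rangle+\tfrac3{16}c+\tfrac18c^2 .
\end{align*}
Setting these to zero gives the three genus two relations of \cite[Section 5]{BC}, and the known values
\[
\langle\kappa_3\rangle=\frac1{1152},\qquad\langle\kappa_1\kappa_2\rangle=\frac1{240},\qquad\langle\kappa_1^3\rangle=\frac{43}{2880}.
\]

\begin{remark}\label{rem:sign}
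With the sign printed in \cite[Definition 1]{BC}, the term $\frac18c$ in the second line becomes $-\frac18c$, and that coefficient equals $-\frac1{96}$ instead of $0$. The last lemma of \cite[Section 4]{BC}, which is written in the variables $\hat p_k=-p_k$, agrees with Definition \ref{def:L}.
\end{remark}

\begin{remark}\label{rem:u}
To restore the genus parameter, give $p_k$ weight $k$. The genus $g$ part $\calK^g$ of $\calK$ has weight $3g-3$, where $\calK^1=p_0/24$. The terms of $\hat L_n$ with the factor $e^{2p_0}$ have weight $3-n$, and the others have weight $-n$. Rescaling $p_k$ by $u^{2k/3}$ therefore turns Theorem \ref{mainthm} into the same statement for $\sum_{g\ge1}u^{2g-2}\calK^g$, with $e^{2p_0}$ replaced by $(ue^{p_0})^2$ in the operators, as in \cite{BC}.
\end{remark}

\end{document}
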